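\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\inlaw}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}

\title{The wavelet variation of the Rosenblatt process: a short proof of the noncentral limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet and Tudor proved that the renormalized sample variance of the wavelet coefficients of a Rosenblatt process has a Rosenblatt limit, jointly over several scales and for any number of vanishing moments. We give a short proof. From each squared coefficient we subtract a multiple of an increment of the process. The variance of the sum of the remainders is then bounded by a single lemma, which uses only the monotonicity of a power function and a telescoping series. The argument also gives a mean square rate, uniform in the scale. We apply it to discretely observed paths and to the fractional Brownian motion.
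\end{abstract}

\section{Introduction}

A process $(X_t)_{t\geq 0}$ is called $H$-self-similar when the change of time $t\mapsto ct$ has the same effect on its law as multiplication by $c^H$. Two basic examples with stationary increments are the fractional Brownian motion (fBm) and, for $H\in(\frac12,1)$, the Rosenblatt process $R$. They share their covariance, but $R$ belongs to the second Wiener chaos. It first arose as a limit of sums of nonlinear functions of long-memory Gaussian sequences (see \cite{DM}, \cite{Ta}).

The index $H$ can be estimated from the way the variance of the wavelet coefficients grows with the scale (see \cite{Fl}). Fix a continuous function $\psi$ supported in $[0,1]$ and having $Q\geq1$ vanishing moments, that is, $\int t^p\psi(t)dt$ is zero for $0\le p<Q$ and nonzero for $p=Q$. For $a>0$ and $N\geq 2a$, put $N_a=[N/a]-1$ and
\begin{equation}\label{VN}
d(a,i)=\sqrt a\int_0^1\psi(x)X_{a(i+x)}dx,\qquad
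\tilde d(a,i)=\frac{d(a,i)}{(\E d^2(a,i))^{1/2}},\qquad
V_N(a)=\frac1{N_a}\sum_{i=1}^{N_a}\big(\tilde d^2(a,i)-1\big).
\end{equation}
The main result of Bardet and Tudor \cite[Theorems 3 and 4]{BT} is that, when $X=R$, for all $Q\geq1$, $H\in(\frac12,1)$ and $\ell\geq1$,
\begin{equation}\label{main}
\big(\kappa^{-1}N_{ja}^{1-H}\,V_N(ja)\big)_{1\leq j\leq\ell}\ \inlaw\ (R_1,\ldots,R_1)\qquad\mbox{as } N/a\to\infty.
\end{equation}
The constant $\kappa$, written $C_{T_2}(H)$ in \cite{BT}, is recalled in (\ref{kappa}). Their proof splits $V_N(a)$ into a fourth chaos term, which is negligible, and a second chaos term. For every $k$, the $k$th cumulant of the latter is a $k$-fold sum of $4k$-fold singular integrals, whose limit is found by expansions and Riemann sums. A second computation of this kind treats several scales.

For related statistics, cumulants have been replaced by the convergence of rescaled kernels. This is the method of Tudor and Viens \cite{TV} for the quadratic variation of $R$, and of Chronopoulou, Tudor and Viens \cite{CTV} for longer filters. In the spectral domain, Clausel, Roueff, Taqqu and Tudor \cite{CRTT} treat wavelet coefficients of Hermite polynomials of Gaussian sequences, and point out that the multiscale limit is fully correlated. Tran \cite{Tr} treats quadratic functionals of moving averages, also spectrally. Garino, Nourdin, Nualart and Salamat \cite{GNNS} and Assaad \cite{As} reach more general models by showing that the squared norm of the kernel and its inner product with the limiting kernel converge to the same number.

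Our purpose is to prove (\ref{main}) without computing the limit of any cumulant, kernel or singular integral. Each second chaos kernel in the problem is described by a signed measure on the unit square. The increments of $R$ correspond to a probability measure, so subtracting the right multiple of $R_{i+1}-R_i$ from $\tilde d^2(1,i)$ leaves a measure of total mass zero. {\em A measure of mass zero produces summable covariances}, and this takes a few lines to check (Lemma \ref{key}). The same lemma bounds the fourth chaos term. It follows that $\kappa^{-1}N_a^{1-H}V_N(a)$ is close in mean square to $N^{-H}R_N$. This variable has the law of $R_1$ and does not depend on $a$, so several scales require no further work.

Several ingredients are borrowed. The chaos decomposition, and the bound of the fourth chaos term by squared covariances, are as in \cite{BT}. Comparing a variation with the observed value of $R$, and subtracting that value, is done in \cite{TV} and \cite{CTV}, in the spirit of the reduction principle of \cite{Ta}. The limiting constant appears as the integral of a weight in \cite{Tr} and \cite{GNNS}. Closest to Lemma \ref{key} is a computation of Breton and Nourdin \cite[Proposition 3.1]{BN} for the Hermite variations of the fBm. They expand three covariances at large lags and find that the leading terms cancel, leaving a summable series. What we add is to encode this cancellation in the mass of one measure, which removes the expansions and makes it available for the contraction of a wavelet kernel.

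Section \ref{Prem} collects the standard facts that we use. Section \ref{Ros} contains the whole proof of (\ref{main}). In Section \ref{Appli} we recover two further results of \cite{BT}, on approximated wavelet coefficients and on the fBm. Results of \cite{BT} are numbered as in its arXiv version, and none of them is used in the proofs.

\section{Preliminaries}\label{Prem}

Throughout, $H\in(\frac12,1)$, and $K$ is a constant depending only on $H$ and $\psi$ which may change from line to line. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R_+^p)$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$.

\subsection{Multiple Wiener-It\^o integrals}

Let $I_p$ be the multiple integral of order $p$ with respect to a Brownian motion on $\R_+$ (see \cite[Section 1.1]{N}). It is linear and centered, and
\begin{equation}\label{iso}
\E I_p(f)^2\leq p!\,\|f\|^2,
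\end{equation}
with equality when $f$ is symmetric. For symmetric $f\in L^2(\R_+^2)$, the product formula reads
\begin{equation}\label{prod}
I_2(f)^2=I_4(f\otimes f)+4I_2(f\otimes_1f)+2\|f\|^2,
\end{equation}
where $(f\otimes_1f)(y,z)=\int f(y,w)f(z,w)dw$ satisfies $\|f\otimes_1f\|\leq\|f\|^2$.

\subsection{The Rosenblatt process}

Set
\[
H'=\frac{H+1}2,\qquad \alpha_H=H'(2H'-1),\qquad d_H=\frac1{H+1}\Big(\frac{2(2H-1)}H\Big)^{1/2},
\]
so that $2d_H^2\alpha_H^2=H(2H-1)$. With $\beta$ the beta function, let
\[
k_u(y)=\Big(\frac{\alpha_H}{\beta(1-H,H/2)}\Big)^{1/2}\Big(\frac uy\Big)^{H/2}(u-y)^{H/2-1}\,1_{\{0<y<u\}}.
\]
This is the derivative in $u$ of the usual kernel of the fBm with index $H'$. We only need that $k_u\geq0$ and that, for $u,v>0$,
\begin{equation}\label{kk}
\int_0^\infty k_u(y)k_v(y)\,dy=\alpha_H|u-v|^{H-1}.
\end{equation}
For $v<u$, the substitution $x=\frac{u(v-y)}{v(u-y)}$ reduces (\ref{kk}) to a beta integral (see \cite[Section 5.1]{N}); for $u=v$ both sides are infinite. The Rosenblatt process is the continuous version of
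\begin{equation}\label{defR}
R_t=d_H\,I_2\Big(\int_0^tk_u\otimes k_u\,du\Big),\qquad t\geq0.
\end{equation}
It is $H$-self-similar with stationary increments, and $\|R_t-R_s\|_2=|t-s|^H$ (see \cite{T}).

\subsection{The wavelet constants}

Put $\Psi(u)=\int_u^1\psi(x)dx$ for $u\in[0,1]$, and $m=\int_0^1\Psi(u)du=\int_0^1x\psi(x)dx$. Thus $m=0$ when $Q\geq2$. For $\gamma\in(\frac12,1)$ we have
\begin{equation}\label{Cpsi}
C_\psi(\gamma):=-\frac12\int_{[0,1]^2}\psi(x)\psi(x')|x-x'|^{2\gamma}dxdx'
=\gamma(2\gamma-1)\int_{[0,1]^2}\Psi(u)\Psi(v)|u-v|^{2\gamma-2}dudv.
\end{equation}
To see this, integrate the identity
\[
\frac12\big(x^{2\gamma}+x'^{\,2\gamma}-|x-x'|^{2\gamma}\big)=\gamma(2\gamma-1)\int_0^x\!\!\int_0^{x'}|u-v|^{2\gamma-2}dudv
\]
against $\psi(x)\psi(x')$ and use $\int\psi=0$. The right side of (\ref{Cpsi}) is a positive multiple of $\int|\widehat\Psi(\xi)|^2|\xi|^{1-2\gamma}d\xi$, so $C_\psi(\gamma)>0$. The constant in (\ref{main}) is
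\begin{equation}\label{kappa}
\kappa=4d_H\,\frac{C_\psi(H')}{C_\psi(H)}.
\end{equation}

\section{The Rosenblatt case}\label{Ros}

\subsection{A covariance bound}

To a finite signed measure $\mu$ on $[0,1]^2$ we attach its total mass $\bar\mu=\mu([0,1]^2)$ and the kernels
\[
\mu_i(y,z)=\int k_{i+u}(y)\,k_{i+v}(z)\,\mu(du,dv),\qquad i=1,2,\ldots
\]
We call $\mu$ {\it admissible} if the kernels $|\mu|_i$ attached to its total variation $|\mu|$ are bounded in $L^2(\R_+^2)$. Admissible measures form a vector space. For such a measure Fubini's theorem applies, and (\ref{kk}) gives
\begin{equation}\label{inner}
\langle\mu_i,\mu_j\rangle=\alpha_H^2\iint|j-i+u'-u|^{H-1}\,|j-i+v'-v|^{H-1}\,\mu(du,dv)\,\mu(du',dv').
\end{equation}
The basic example is the uniform probability measure $\lambda$ on the diagonal of $[0,1]^2$. By (\ref{defR}),
\begin{equation}\label{incr}
R_{i+1}-R_i=d_HI_2(\lambda_i).
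\end{equation}
Hence $2d_H^2\|\lambda_i\|^2=1$, and $\lambda$ is admissible.

\begin{lemma}\label{key}
If $\mu$ is admissible, there is a summable sequence $(\varepsilon_r)_{r\geq0}$ such that, for all $i,j\geq 1$,
\[
|\langle\mu_i,\mu_j\rangle|\leq\alpha_H^2\,\bar\mu^2\,(r+1)^{2H-2}+\varepsilon_r,\qquad r=|i-j|.
\]
In particular, if $\bar\mu=0$, then $\E\big(\sum_{i=1}^nI_2(\mu_i)\big)^2\leq4n\sum_r\varepsilon_r$.
\end{lemma}
{\bf Proof: } For $r\leq1$ take $\varepsilon_r=\sup_i\|\mu_i\|^2$. For $r\geq2$, both distances in (\ref{inner}) lie in $[r-1,r+1]$. The integrand is therefore the constant $(r+1)^{2H-2}$ plus a function with values in $[0,\omega_r]$, where
\[
\omega_r=(r-1)^{2H-2}-(r+1)^{2H-2}.
\]
So we may take $\varepsilon_r=\alpha_H^2\,|\mu|([0,1]^2)^2\,\omega_r$, and the series $\sum\omega_r$ telescopes. The last assertion follows from (\ref{iso}), since each value of $r$ comes from at most $2n$ pairs $(i,j)$. \qed

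\subsection{Chaos expansion of the squared coefficients}

Let $X=R$. We work at scale $a=1$, with the two measures
\[
g(du,dv)=\Psi(u)\,\lambda(du,dv),\qquad \nu(du,dv)=\alpha_H\Psi(u)\Psi(v)|u-v|^{H-1}dudv.
\]
Their masses are $\bar g=m$ and, by (\ref{Cpsi}), $\bar\nu=C_\psi(H')$. Formula (\ref{kk}) gives
\[
g_i\otimes_1g_i=\nu_i\qquad\mbox{and}\qquad |g|_i\otimes_1|g|_i=|\nu|_i .
\]
Now $g$ is admissible because $\Psi$ is bounded, and the second identity shows that $\nu$ is admissible too.

Since $\int\psi=0$, and since the bounded linear map $I_2$ commutes with integration in $x$,
\[
d(1,i)=\int_0^1\psi(x)(R_{i+x}-R_i)\,dx=d_HI_2\Big(\int_0^1\psi(x)\int_0^xk_{i+u}\otimes k_{i+u}\,du\,dx\Big)=d_HI_2(g_i).
\]
By (\ref{inner}) and (\ref{Cpsi}), $\E d^2(1,i)=2d_H^2\|g_i\|^2=C_\psi(H)$. We square with (\ref{prod}) and subtract $\kappa$ times (\ref{incr}). As $\kappa\,d_H=4d_H^2\,\bar\nu/C_\psi(H)$, this yields
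\begin{equation}\label{dec}
\tilde d^2(1,i)-1-\kappa(R_{i+1}-R_i)=\frac{d_H^2}{C_\psi(H)}\Big(I_4(g_i\otimes g_i)+4I_2(h_i)\Big),\qquad h=\nu-\bar\nu\lambda.
\end{equation}
The measure $h$ is admissible and has mass zero.

\subsection{Asymptotic behavior of the wavelet variation}

Write
\[
S_n=\sum_{i=1}^n\big(\tilde d^2(1,i)-1\big),\qquad s_n=1+m^4\sum_{r=1}^nr^{4H-4},\qquad \delta_n=n^{1/2-H}\sqrt{s_n}.
\]
Then $\delta_n\to0$ in all cases, because
\[
\delta_n=\begin{cases}
O(n^{1/2-H})&\mbox{if $Q\geq2$ or $H<3/4$},\\
O(n^{-1/4}\sqrt{\log n})&\mbox{if $Q=1$ and $H=3/4$},\\
O(n^{H-1})&\mbox{if $Q=1$ and $H>3/4$}.
\end{cases}
\]

\begin{prop}\label{red}
For every $n\geq1$, \ $\E\big(S_n-\kappa(R_{n+1}-R_1)\big)^2\leq K\,n\,s_n$.
\end{prop}
{\bf Proof: } Sum (\ref{dec}) over $i\leq n$. By Lemma \ref{key} applied to $h$, the second chaos term has variance at most $Kn$. By (\ref{iso}) and Lemma \ref{key} applied to $g$,
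\[
\E\Big(\sum_{i=1}^nI_4(g_i\otimes g_i)\Big)^2\leq24\sum_{i,j=1}^n\langle g_i,g_j\rangle^2\leq48\,n\sum_{r=0}^{n-1}\big(\alpha_H^2m^2(r+1)^{2H-2}+\varepsilon_r\big)^2\leq K\,n\,s_n .
\]
\qed

We can now conclude, for one scale and for several scales at once.

\begin{theorem}\label{thm}
Let $X=R$ be a Rosenblatt process with index $H\in(\frac12,1)$, and let $Q\geq1$. For all $a>0$ and $N\geq2a$,
\begin{equation}\label{rate}
\big\|\kappa^{-1}N_a^{1-H}V_N(a)-N^{-H}R_N\big\|_2\leq K\,\delta_{N_a}.
\end{equation}
Consequently (\ref{main}) holds for every $\ell\geq1$ as $N/a\to\infty$, whether $a$ is fixed or depends on $N$.
\end{theorem}
{\bf Proof: } The process $(a^{-H}R_{at})_{t\geq0}$ has the law of $R$. Substituting it for $R$ turns the pair $\big(V_{N/a}(1),(N/a)^{-H}R_{N/a}\big)$ into $\big(V_N(a),N^{-H}R_N\big)$. It is therefore enough to prove (\ref{rate}) for $a=1$ and real $N\geq2$.

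Let $n=[N]-1$, so that $V_N(1)=S_n/n$ and $n+1\leq N<n+2$. By Proposition \ref{red},
\[
\big\|\kappa^{-1}n^{1-H}V_N(1)-n^{-H}(R_{n+1}-R_1)\big\|_2\leq K\delta_n.
\]
Moreover,
\[
\big\|n^{-H}(R_{n+1}-R_1)-N^{-H}R_N\big\|_2\leq n^{-H}\big(\|R_1\|_2+\|R_N-R_{n+1}\|_2+N^H-n^H\big)\leq4n^{-H}\leq4\delta_n .
\]
This proves (\ref{rate}). Applied at the scales $a,2a,\ldots,\ell a$, it shows that the vector in (\ref{main}) differs from $N^{-H}(R_N,\ldots,R_N)$ by a term tending to $0$ in mean square. The latter vector has the law of $(R_1,\ldots,R_1)$. \qed

\begin{remark}
The case $\ell=1$ is Theorem 3 of \cite{BT}. In Theorem 4 of \cite{BT}, the limit vector is specified by saying that its linear combination with coefficients $b_1,\ldots,b_\ell$ has $k$th cumulant $\sum_{j_1,\ldots,j_k}b_{j_1}\cdots b_{j_k}\,c_k(R_1)$, where $c_k(R_1)$ is the $k$th cumulant of $R_1$. This is the $k$th cumulant of $(b_1+\cdots+b_\ell)R_1$, so the limit is the one in (\ref{main}).
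\end{remark}

\begin{remark}
The proof shows why more vanishing moments cannot restore a Gaussian limit. The mass of $g$ is linear in $\Psi$ and vanishes once $Q\geq2$. The mass of $\nu$ is a positive definite quadratic form in $\Psi$ and never vanishes.
\end{remark}

\section{Applications}\label{Appli}

\subsection{Approximated wavelet coefficients}

When only $R_1,\ldots,R_N$ are observed, one takes an integer scale $a$ and uses
\[
\tilde e(a,i)=\frac1{a^{H+1}C_\psi(H)^{1/2}}\sum_{p=1}^N\psi\Big(\frac pa-i\Big)R_p,\qquad \widehat V_N(a)=\frac1{N_a}\sum_{i=1}^{N_a}\big(\tilde e^2(a,i)-1\big).
\]
The next statement is the Rosenblatt case of \cite[Proposition 3]{BT}, where $\psi$ is assumed to be of class $\mathcal C^1$.

\begin{prop}
Suppose that $\psi$ is Lipschitz and that the integers $a=a_N$ satisfy $N/a\to\infty$ and $N/a^2\to0$. Then (\ref{main}) holds with $\widehat V_N$ in place of $V_N$.
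\end{prop}
{\bf Proof: } Let $n=N_a$, fix $i\leq n$, and put $F(x)=C_\psi(H)^{-1/2}\psi(x)\,a^{-H}R_{a(i+x)}$. Then
\[
\tilde d(a,i)=\int_0^1F(x)\,dx,\qquad \tilde e(a,i)=\frac1a\sum_{p=1}^aF\Big(\frac pa\Big),
\]
and $\|F(x)-F(x')\|_2\leq K\big(n^H|x-x'|+|x-x'|^H\big)$ on $[0,1]$. Hence
\[
\|\tilde e(a,i)-\tilde d(a,i)\|_2\leq\eta:=K\big(n^Ha^{-1}+a^{-H}\big).
\]
Since $\|\tilde d(a,i)\|_2=1$, the Cauchy-Schwarz inequality gives $\E|\widehat V_N(a)-V_N(a)|\leq\eta(2+\eta)$. Because $1-H<H$ and $n/a\leq N/a^2$,
\[
\eta\leq n^{1-H}\eta\leq K\big(n/a+(n/a)^H\big)\longrightarrow0 .
\]
Thus $N_a^{1-H}\big(\widehat V_N(a)-V_N(a)\big)\to0$ in $L^1(\Omega)$. The same holds at each scale $ja$, and Theorem \ref{thm} completes the proof. \qed

\subsection{The fractional Brownian motion}

Lemma \ref{key} also gives the Gaussian noncentral limit theorem \cite[Theorem 2]{BT}. Note that $H'$ covers $(\frac34,1)$ as $H$ covers $(\frac12,1)$.

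\begin{prop}
Let $X$ be a fBm with index $H'\in(\frac34,1)$, let $Q=1$, and let $R$ be a Rosenblatt process with index $H=2H'-1$. Then, as $N/a\to\infty$,
\[
N_a^{2-2H'}V_N(a)\ \inlaw\ \frac{m^2}{d_HC_\psi(H')}\,R_1 .
\]
\end{prop}
{\bf Proof: } By self-similarity we may take $a=1$, and by (\ref{kk}) we may take $X_t=I_1(\int_0^tk_u\,du)$. Then $d(1,i)=I_1(f_i)$, where $f_i=\int_0^1\Psi(u)k_{i+u}\,du$ and $\|f_i\|^2=C_\psi(H')$. The measure $\rho=\Psi(u)\Psi(v)\,dudv$ has mass $m^2$ and is admissible by (\ref{kk}). From $I_1(f_i)^2=I_2(\rho_i)+\|f_i\|^2$ and (\ref{incr}),
\[
\tilde d^2(1,i)-1-\frac{m^2}{d_HC_\psi(H')}(R_{i+1}-R_i)=\frac{I_2\big((\rho-m^2\lambda)_i\big)}{C_\psi(H')} .
\]
By Lemma \ref{key}, the sum of the right side over $i\leq n$ is $O(\sqrt n)$ in $L^2(\Omega)$. Divide by $n^H$, and use that $n^{-H}(R_{n+1}-R_1)$ has the law of $R_1$ and that $1-H=2-2H'$. \qed

\end{document}
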